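\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Monotonicity of string tension ratios and Casimir scaling\\
in the dual Ginzburg-Landau theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ratios $d_D=\sigma_D/\sigma_F$ of the tensions of axially symmetric flux tubes
are analyzed in the Weyl symmetric dual Ginzburg-Landau (DGL) theory for SU($N$),
at every value of the mass ratio $\kappa=m_\chi/m_B$.
The tension $T(n,\kappa)$ of a vortex with winding number $n$ is proved to obey
$\partial_n\partial_\kappa\ln T>0$, and to be strictly convex in $n$ for $\kappa>1$
and strictly concave for $\kappa<1$.
Hence $d_D$ increases strictly with $\kappa$ for every representation which is not
totally antisymmetric, and meets the Casimir ratio at exactly one point $\kappa_D>1$.
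This point grows as the power $1+1/N$ of the highest weight, so that no vacuum gives
Casimir scaling for all representations.
The growth law, including its coefficient, persists when the constraint among the dual
gauge fields is imposed. In that case the SU(3) sextet and octet already exclude exact
Casimir scaling.
\end{abstract}

\maketitle

\section{Introduction}

The dependence of the confining force on the color representation $D$ of the sources
is a quantitative test for any model of the QCD vacuum.
At intermediate distances, SU(3) lattice potentials follow the quadratic Casimir
eigenvalue $C^{(2)}(D)$ rather closely~\cite{Deldar,Bali}.
A model of the flux tube should therefore tell us for which parameters, if any,
the ratio of string tensions $d_D=\sigma_D/\sigma_F$ equals
$c_D\equiv C^{(2)}(D)/C^{(2)}(F)$.

For the dual Ginzburg-Landau (DGL) theory~\cite{Suzuki} this question was taken up by
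Koma, Ilgenfritz, Toki and Suzuki~\cite{KITS}.
They showed that $d_D$ is a function of the Ginzburg-Landau parameter $\kappa$ alone,
and obtained $d_D=p+q$ for the representation $(p,q)$ at $\kappa=1$.
For seven representations they found numerically that $d_D$ rises with $\kappa$ and
reaches $c_D$ near $\kappa=5$, $7$ or $9$, which suggested that no single $\kappa$
serves all representations.
The numerical study was continued in Ref.~\cite{KK}, and the formula at $\kappa=1$ was
extended to SU($N$) in Ref.~\cite{Koma}.
An exact Casimir law for $k$-strings has been obtained in a different, non-Abelian
dual model~\cite{OS}.

The obstacle to an analytical treatment is that the Abelian Higgs vortex, from which
these tubes are built, is not known in closed form.
Its existence~\cite{Plohr,BC}, stability~\cite{GS} and uniqueness~\cite{ABG,Murakami}
have been settled.
Its tension is known numerically~\cite{JR}, at $\kappa=1$~\cite{Bogomolny}, and in the
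limits $\kappa\to\infty$~\cite{Abrikosov,Hu} and $\kappa\to0$~\cite{Yung}.
Recent work treats large winding number at fixed $\kappa$~\cite{DG,AS}.
None of this decides how the ratio of two tensions moves at finite $\kappa$, where
numerator and denominator both increase.

In this paper we prove two properties of the vortex tension $T(n,\kappa)$, which hold
for all winding numbers $n>0$ and all $\kappa>0$ and are, to our knowledge, new:
\be
\frac{\partial^2\ln T}{\partial n\,\partial\kappa}>0,\qquad
{\rm sign}\,\frac{\partial^2T}{\partial n^2}={\rm sign}\,(\kappa-1).
\label{main}
\ee
The first turns the rise of $d_D$ seen in Ref.~\cite{KITS} into an exact statement for
all higher representations of every SU($N$), and gives each of them a unique Casimir
point $\kappa_D$.
The second orders the SU(3) tensions at fixed $p+q$.
We then find the growth of $\kappa_D$ with the representation.
We also examine the constraint among the dual gauge fields, which the field equations
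of Refs.~\cite{KITS,KK,Koma} leave out.

\section{Weyl symmetric flux tubes in the SU($N$) DGL theory}

We start from the Lagrangian~\cite{KITS,Koma}
\be
{\cal L}=\sum_{i<j}\Bigl[-\frac{1}{4g_m^2}\,{}^*\!F_{ij\,\mu\nu}^{\,2}
+|(\partial_\mu+iB_{ij\,\mu})\chi_{ij}|^2-\lambda(|\chi_{ij}|^2-v^2)^2\Bigr],
\ee
where $1\le i<j\le N$, and ${}^*\!F_{ij}$ includes the Dirac strings of the external
charges. The masses are $m_B=\sqrt2g_mv$ and $m_\chi=2\sqrt\lambda v$, and
$\kappa=m_\chi/m_B$. The dual gauge fields are related by $B_{ij}+B_{jk}=B_{ik}$.
A source in the highest weight state of a Young diagram with rows
$l_1\ge\dots\ge l_N$ produces the winding numbers $n_{ij}=l_i-l_j$.
For SU(3) these are $p$, $q$ and $p+q$.

For a straight, axially symmetric tube we write $|\chi_{ij}|=vf_{ij}(r)$, and take
$-b_{ij}(r)/r$ as the azimuthal gauge field in unitary gauge.
We measure $r$ in units of $1/m_B$ and put
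\be
t=\ln r,\qquad \mu=\kappa^2/2,\qquad h=1-f^2 .
\ee
A prime means $d/dt$, and $\int$ without a measure means $\int_{-\infty}^\infty dt$.
The string tension is $2\pi v^2\sum_{i<j}{\cal E}[f_{ij},b_{ij}]$, where
${\cal E}=R+A+M+V$ and
\be
R=\int f'^2,\quad A=\int b^2f^2,\quad M=\int\frac{b'^2}{r^2},\quad
V=\frac\mu2\int r^2h^2 .
\ee
Let $T(n,\kappa)$ be the minimum of ${\cal E}$ over profiles with $f\ge0$ which run from
$(f,b)=(0,n)$ on the axis to $(1,0)$ at infinity.
This makes sense for every real $n>0$.
One has $T(n,1)=n$~\cite{Bogomolny}, hence $T\le\max(1,\kappa^2)\,n$, and $T$ extends
continuously by $T(0,\kappa)=0$.

In Refs.~\cite{KITS,KK,Koma} the field equations are solved for each pair $ij$
separately. The ratio studied there is thus
\be
d_D(\kappa)=\frac1{N-1}\sum_{i<j}\frac{T(n_{ij},\kappa)}{T(1,\kappa)} .
\label{dD}
\ee
We write $\hat d_D$ for the ratio obtained when the minimization is subject to
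\be
b_{ij}+b_{jk}=b_{ik},
\label{constraint}
\ee
and return to it in Sec.~\ref{sec:ratios}.

The Casimir eigenvalue is given by $2NC^{(2)}(D)=\sum_{i<j}n_{ij}(n_{ij}+N)$, so that
\be
c_D=\frac{S_2+NS_1}{N+1},\qquad
S_k\equiv\frac1{N-1}\sum_{i<j,\ n_{ij}\ne0}n_{ij}^k .
\label{cD}
\ee
For totally antisymmetric representations all $n_{ij}$ are $0$ or $1$, and $d_D=c_D$
identically. All other nontrivial representations will be called higher.
They satisfy $S_0<S_1<c_D<S_2$. Examples are listed in Table~\ref{tab}.

\section{Linear response of a single flux tube}

With the color-electric field $H$, the field equations read
\be
f''=(b^2-\mu r^2h)f,\qquad b'=-r^2H,\qquad H'=-f^2b .
\label{eom}
\ee
We use the following standard facts~\cite{Plohr,BC}, whose proofs do not require $n$ to
be an integer. A minimizer exists, and it has $0<f<1$, $b>0$ and $H>0$.
On the axis $f\propto r^n$, $f'/f\to n$ and $H\to H_0>0$.
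At infinity $h$, $f'$, $b$ and $H$ decay exponentially in $r$.

Moreover $f'>0$. If $f$ decreased somewhere, a local maximum would be followed by a
lower local minimum. The quantity $b^2/r^2-\mu h$ is nonpositive at the first point and
hence negative at the second, contradicting $f''\ge0$ there.
Nor can $f'$ touch zero, since at such a point $f'''=2(bb'-\mu r^2h)f<0$.

Two positive weights will occur repeatedly,
\be
q_1=2\mu r^2hff'=2b^2ff'-(f'^2)',\qquad q_2=-2f^2bb' .
\label{q}
\ee
Partial integration with Eq.~(\ref{eom}) gives $\int q_1=2V$, $\int q_2=2M$,
$\int q_1=\int2b^2ff'=\int q_2$, and $A=nH_0-M$. Therefore
\be
M=V,\qquad G\equiv A+M=nH_0 .
\label{virial}
\ee

Let us first check that the minimizer can be differentiated with respect to $n$ and
$\kappa$. For real $n$ its uniqueness follows from the idea of displacement
convexity~\cite{McCann}. In terms of the inverse functions $t=\tau_1(f)$ and
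$t=\tau_2(b)$,
\begin{align}
R&=\int_0^1\frac{df}{d\tau_1/df},&
A&=\int_0^1\!\!\int_0^n4fb\,\max(\tau_2-\tau_1,0)\,db\,df,\nonumber\\
M&=\int_0^n\frac{e^{-2\tau_2}\,db}{|d\tau_2/db|},&
V&=\mu\int_0^1e^{2\tau_1}f(1-f^2)\,df .
\end{align}
All four terms are convex in $(\tau_1,\tau_2)$, and $V$ is strictly convex in $\tau_1$.
Thus $f$ is unique. It determines $b$, because ${\cal E}$ is strictly convex in $b$.

Under $f\to f-x$, $b\to b+y$ the energy changes at second order by
\be
Q[x,y]=\int\bigl(xL_1x+yL_2y-4bfxy\bigr),
\ee
where $L_1=-\partial_t^2+b^2+\mu r^2(3f^2-1)$ and
$L_2=-\partial_tr^{-2}\partial_t+f^2$.
Equation~(\ref{eom}) and its derivative give
\begin{align}
L_1f&=2\mu r^2f^3,& L_1f'&=-2bfb'+2\mu r^2hf,\nonumber\\
L_2b&=0,& L_2b'&=-2bf(f+f').
\label{L}
\end{align}
For compactly supported $x=f'\psi$ and $y=-b'\eta$ it follows that
\be
Q=\int\bigl[f'^2\psi'^2+r^2H^2\eta'^2+2b|b'|ff'(\psi-\eta)^2
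+q_1\psi^2+q_2\eta^2\bigr].
\label{Q}
\ee
This is an explicit form of the radial stability established in Ref.~\cite{GS}.

Compactly supported pairs are dense in the Hilbert space with squared norm
$\int[x'^2+(1+r^2)x^2+y'^2/r^2+y^2]$ and $y(-\infty)=0$.
On this space $Q$ is the sum of a coercive form and a compact one.
By Eq.~(\ref{Q}) and Fatou's lemma it is positive definite, and hence coercive.
Written in terms of $f$ and $b/n$, the energy is a continuous polynomial in $n$, $\mu$
and deformations from this space.
The minimizer depends continuously on $(n,\kappa)$ because it is unique, and then
smoothly by the implicit function theorem.

We now put $\delta_n=n\partial_n$ and $\delta_\kappa=\kappa\partial_\kappa$, and consider
the two responses
\begin{align}
(x,y)&=(-\delta_nf,\ \delta_nb-b),& \varphi&=b^2/(\mu r^2),\label{rn}\\
(x,y)&=(\delta_\kappa f,\ -\delta_\kappa b),& \varphi&=h .\label{rk}
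\end{align}
Both solve
\be
L_1x-2bfy=2\mu r^2f\varphi,\qquad L_2y=2bfx,
\label{lin}
\ee
and in both cases $\varphi'<0$.
As finite-norm solutions of these linear equations, $x$, $y$ and their derivatives decay
exponentially at large $r$. On the axis $x,x'=O(r^n\ln r)$, and $y'/r^2$ has a finite
limit. Thus $\eta=-y/b'$ has a finite value $\eta_0$ there, with
$y'/r^2\to2H_0\eta_0$.

The central point is that {\em $\eta$ is nonincreasing and not constant.}
To prove it, put $s=f+f'$ and $\xi=x/s$, and introduce the currents
\be
J_1=-s^2\xi'=xs'-x's,\qquad J_2=-r^2H^2\eta'=(2H-f^2b)y-Hy',
\ee
together with their sum $J=J_1+J_2$. They vanish at both ends.
Since $J_1'=sL_1x-xL_1s$ and $J_2'=yL_2b'-b'L_2y$, Eqs.~(\ref{L}) and (\ref{lin}) give
\be
J'=2\mu r^2fs\,(\varphi-\xi),\qquad J_2'=2b|b'|fs\,(\xi-\eta).
\label{J}
\ee
Suppose that $J_2$ takes a negative value. At its minimum we have $\xi=\eta$ and
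$\xi'\ge\eta'>0$, so $J_1<0$ there. Hence $\min J<\min J_2<0$.
At the minimum of $J$, however, we have $\xi=\varphi$ and $\xi'\le\varphi'<0$, so
$J_1>0$ there. Hence $\min J_2<\min J$, a contradiction.
Thus $J_2\ge0$, which means $\eta'\le0$.
If $\eta$ were constant, Eq.~(\ref{J}) would make $\xi$ and then $\varphi$ constant,
which is false.

In particular, the average $\langle\eta\rangle=\int q_2\eta/(2M)$ is strictly smaller
than $\eta_0$. Both numbers are responses of parts of the energy, because partial
integration gives
\be
2\int b^2fx=\int bL_2y=2G\eta_0,\qquad
2\int\frac{b'y'}{r^2}=-2M\langle\eta\rangle .
\ee
Since $G$ is stationary under $b\to b+y$, we find for the responses (\ref{rn}) and
(\ref{rk}), respectively,
\begin{align}
\delta_n\ln G&=2-2\eta_0,& \delta_n\ln M&=2-2\langle\eta\rangle,\label{dnG}\\
\delta_\kappa\ln G&=2\eta_0,& \delta_\kappa\ln M&=2\langle\eta\rangle .
\end{align}
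With $M=V$ we arrive at
\be
\delta_n\ln G<\delta_n\ln V,\qquad \delta_\kappa\ln V<\delta_\kappa\ln G .
\label{GV}
\ee

\section{The string tension of a single flux tube}

We begin with the mixed derivative. The method is to bound a second derivative of $T$
from both sides, along a direction which is chosen at the end.
On the path $(ne^\theta,\kappa e^{z\theta})$, with $z$ real, we rescale $b$ so that its
boundary value stays fixed. The functional becomes $R+e^{2\theta}G+e^{2z\theta}V$, and
stationarity gives
\be
\delta_nT=2G,\qquad\delta_\kappa T=2V,\qquad
\delta_nV=\delta_\kappa G\equiv\alpha .
\label{first}
\ee
By Eq.~(\ref{GV}), $\delta_nG<\alpha G/V$ and $\delta_\kappa V<\alpha V/G$. Therefore
\be
\frac{d^2T}{d\theta^2}=2\delta_nG+4z\alpha+2z^2\delta_\kappa V
<\frac{2\alpha}{GV}\,(G+zV)^2 .
\label{upper}
\ee
On the other hand, second order perturbation theory at a nondegenerate minimum gives
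\be
\frac{d^2T}{d\theta^2}=4G+4z^2V+\inf_{x,y}
\Bigl\{2Q[x,y]-8\int b^2fx+8z\mu\int r^2hfx\Bigr\},
\ee
where compactly supported $x$ and $y$ suffice.
We put $x=f'\psi$, use Eq.~(\ref{q}) in the linear terms, and keep only the first and
fourth terms of Eq.~(\ref{Q}). The braces are then at least
\be
2\int\bigl[f'^2(\psi'^2+2\psi')+q_1\bigl(\psi^2+2(z-1)\psi\bigr)\bigr]
\ge-2R-4(z-1)^2V .
\ee
Using $T=R+A+2V$ we obtain
\be
\frac{d^2T}{d\theta^2}\ge4A-2R+8zV=8(G+zV)-4(T-R/2).
\label{lower}
\ee
Now choose $z$ such that $G+zV=T-R/2$.
Equations~(\ref{upper}) and (\ref{lower}) then give $\alpha>2GV/(T-R/2)$, and so
\be
\delta_n\delta_\kappa\ln T=\frac{2\alpha}{T}-\frac{4GV}{T^2}
>\frac{4GVR}{T^2(2T-R)}>0 .
\label{mixed}
\ee
This is the first part of Eq.~(\ref{main}). Integrating over the winding number, we
conclude that {\em $T(n,\kappa)/T(m,\kappa)$ has a positive derivative in $\kappa$
whenever $n>m>0$.}

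Next we turn to the curvature in $n$.
Let $Z$ be the positive solution of $Z''=r^2f^2Z$ which decays at infinity, normalized
by $Z'\to-n$ on the axis, and put $\zeta=Z/b$.
Equation~(\ref{eom}) gives $(b^2\zeta')'=-(b^2)'\zeta$, that is,
\be
-b^2\zeta'=\int_t^\infty\bigl|(b^2)'\bigr|\,\zeta\,dt .
\ee
Hence $\zeta$ decreases. The right side is then smaller than $b^2\zeta$, and so
$\zeta+\zeta'>0$.
By Eq.~(\ref{L}), the pair $\tilde x=f'\zeta$, $\tilde y=-Z'$ satisfies
\be
L_1\tilde x-2bf\tilde y=\frac{2r^2f}{b}\,(\zeta+\zeta')\,\Gamma,\qquad
L_2\tilde y=2bf\tilde x,
\ee
where $\Gamma=\mu hb-Hw$ and $w=f'/f$.
For the response (\ref{rn}), the pair $(x,y+b)$ solves the same equations with $\Gamma$
replaced by zero. We apply Green's identity to the two pairs.
The only surviving boundary term comes from the axis and equals
$-\lim\tilde y\,(y+b)'/r^2=G(1-2\eta_0)$.
By Eq.~(\ref{dnG}) this is $\delta_nG-G$. With Eq.~(\ref{first}) we obtain the exact
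formula
\be
\frac{n^2}{2}\frac{\partial^2T}{\partial n^2}
=\int\frac{2r^2f}{b}\,(\zeta+\zeta')\,x\,\Gamma .
\label{curv}
\ee

It remains to find the signs of $x$ and $\Gamma$.
Multiply the two equations (\ref{lin}) by the negative parts $x_-=\max(-x,0)$ and
$y_-=\max(-y,0)$, respectively, integrate and add.
Since $\varphi>0$ and $bf>0$, this yields $Q[x_-,y_-]\le0$.
Thus $x\ge0$. It is not identically zero, for then $y$ and $\varphi$ would vanish too.
For $\Gamma$ we use $w'=b^2-w^2-\mu r^2h$ to find
\be
\Gamma'=-(\kappa^2-1)f^2bw-H(b^2-w^2),\qquad\Gamma(\infty)=0 .
\label{Gamma}
\ee
The sign of $b-w$ was determined in Ref.~\cite{GS}, and we include a proof for real $n$.
Put $k=\mu h-H$, $\Omega=\exp\int_0^t(b+w)\,dt$ and $U=(b-w)\Omega$.
Then $U$ vanishes at both ends, and
\be
U'=r^2\Omega k,\qquad k'=f^2\bigl[b-w-(\kappa^2-1)w\bigr].
\ee
For $\kappa>1$ a negative minimum of $U$ would require $k=0$ and $k'\ge0$, whereas the
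second equation gives $k'<0$. Hence $b\ge w$.
For $\kappa<1$ a positive maximum is excluded in the same way, and $b\le w$.
By Eq.~(\ref{Gamma}), $\Gamma$ has everywhere the strict sign of $\kappa-1$.
Together with $T(n,1)=n$, Eq.~(\ref{curv}) proves the second part of Eq.~(\ref{main}).

Finally we need the two ends of the range of $\kappa$. The leading terms are
known~\cite{Yung,Abrikosov}, but at large $\kappa$ we require bounds uniform in $n$.

For $\kappa\to0$ put $\Lambda=\ln(1/\kappa)$.
Take $b=n\max(1-r^2/\Lambda^2,0)$, and let $f$ rise linearly in $t$ from $0$ at
$r=\Lambda$ to $1$ at $r=1/\kappa$.
This trial profile has $A=0$, $M+V=O(\Lambda^{-2})$ and $R=1/(\Lambda-\ln\Lambda)$.
In particular $T\to0$. Writing the radius as argument, the minimizer satisfies
$n-b(1)\le\sqrt{M/2}$, $b(1)^2f(1/e)^2\le A$ and $h(1/\kappa)^2\le8V$.
Hence $f(1/e)\to0$ and $f(1/\kappa)\to1$, and the Schwarz inequality gives
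$R\ge[1-o(1)]/\Lambda$. At fixed $n$ we therefore have
\be
T(n,\kappa)\ln(1/\kappa)\to1\qquad(\kappa\to0).
\label{small}
\ee

For $\kappa/n\to\infty$ put $\epsilon=\sqrt2\,n/\kappa$, $\rho=r/\epsilon$,
$\beta_0=rK_1(r)$ and
\be
\Lambda_\epsilon=\ln(\kappa/n)+a_\infty,\qquad a_\infty=\tfrac12\ln2-\gamma_E,
\ee
where $K_0,K_1$ are modified Bessel functions and $\gamma_E$ is Euler's constant.
Let $P(\rho)$ differ from the step function $\Theta(\rho-1)$ by a function integrable in
$t$, and write $\Delta[P]=\int(P-\Theta)$.
From $K_0'=-\beta_0$, $\beta_0'=-r^2K_0$, $\int r^2K_0^2=1/2$ and dominated convergence
we get, as $\epsilon\to0$,
\be
\int P\beta_0=\Lambda_\epsilon+\Delta[P]+o(1),\qquad
\int P\beta_0^2=\Lambda_\epsilon-\tfrac12+\Delta[P]+o(1).
\ee
The function $W(\rho)=\min_f(f^2+\rho^2h^2/2)$ equals $\rho^2/2$ for $\rho\le1$ and
$1-1/(2\rho^2)$ for $\rho\ge1$, so that $\Delta[W]=0$.
Since $\beta=b/n\le1$, we have $T/n^2\ge\int(\beta'^2/r^2+W\beta^2)$.
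We insert $\beta'^2/r^2\ge-2j\beta'-r^2j^2$, with
$j=\int_t^\infty W\beta_0\,dt\le K_0$, integrate by parts, and use
$\beta^2-2\beta\beta_0\ge-\beta_0^2$. The result is
\be
\frac{T}{n^2}\ge\int W(2\beta_0-\beta_0^2)-\frac12=\Lambda_\epsilon+o(1).
\label{Llow}
\ee
Conversely, take $b=n\beta_0$ and $f=F(\rho)$, where $F$ is a fixed smooth function equal
to $0$ near the axis and to $1$ at large $\rho$. Then
\be
\frac{\cal E}{n^2}=\Lambda_\epsilon
+\Delta\bigl[F^2+\tfrac12\rho^2(1-F^2)^2\bigr]+\frac1{n^2}\int F'^2+o(1).
\label{Lup}
\ee
The second term can be brought arbitrarily close to $\Delta[W]=0$ by the choice of $F$.
In both bounds the errors depend on $n$ and $\kappa$ only through $\epsilon$.

In particular $T/n^2=\ln\kappa+O(1)$ at fixed $n$.
For $n=1$ we also have $\delta_\kappa T=\int2b^2ff'<1$, so $T-\ln\kappa$ decreases to a
finite limit $a_1$,
\be
T(1,\kappa)=\ln\kappa+a_1+o(1).
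\label{a1}
\ee

\section{The ratios of the string tensions}\label{sec:ratios}

Let $D$ be a higher representation of SU($N$).
In Eq.~(\ref{dD}) the terms with $n_{ij}\le1$ are constant, and the others increase
strictly by Eq.~(\ref{mixed}). With the limits just obtained,
\be
\frac{\partial d_D}{\partial\kappa}>0,\qquad
d_D(0^+)=S_0,\qquad d_D(1)=S_1,\qquad d_D(\infty)=S_2 .
\label{mono}
\ee
The ratio thus takes every value between $S_0$ and the Abelian ratio $S_2$ exactly once.
Since $S_1<c_D<S_2$, {\em the equation $d_D=c_D$ has exactly one solution $\kappa_D$,
and $\kappa_D>1$.}

For SU(3), consider the representations with a given $p+q$.
By the second part of Eq.~(\ref{main}), $T(p,\kappa)+T(q,\kappa)$ increases strictly
with $|p-q|$ if $\kappa>1$, and decreases strictly if $\kappa<1$.
Every type-II vacuum therefore orders these tensions as the Casimir eigenvalues are
ordered, for example
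\be
d_8<d_6,\qquad d_{15a}<d_{10},\qquad d_{27}<d_{24}<d_{15s},
\ee
and every type-I vacuum reverses the order.

Let us now impose the constraint (\ref{constraint}). This can only raise the minimum.
For an upper bound, let $(f,\bar n\beta)$ be the minimizer with the real winding number
$\bar n=\sqrt{S_2/S_0}$.
Choose $b_{ij}=n_{ij}\beta$, which obeys the constraint, with $f_{ij}=f$ if
$n_{ij}\ne0$ and $f_{ij}=1$ otherwise.
For the fundamental representation this shows that the tension is unchanged.
For a higher one it gives
\be
d_D\le\hat d_D\le d_D^+\equiv S_0\,\frac{T(\bar n,\kappa)}{T(1,\kappa)} .
\label{sandwich}
\ee
Both bounds increase strictly from $S_0$ to $S_2$.
The constrained tension is concave in $\mu$, and hence continuous.
It follows that $\hat d_D=c_D$ has solutions, and that all of them lie between the unique
root of $d_D^+=c_D$ and $\kappa_D$.

If the Young diagram is rectangular, all nonzero $n_{ij}$ are equal and the bounds
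coincide. Then $\hat d_D=d_D$, and Eq.~(\ref{mono}) holds with the constraint.
This covers all higher representations of SU(2), and those of type $(p,0)$ and $(0,q)$
in SU(3).

For any other diagram $\hat d_D>d_D$.
Indeed, the constrained minimum is attained by the direct method, the constraint being
linear. Equality would force each pair $(f_{ij},b_{ij})$ to solve Eq.~(\ref{eom}).
Choose $i<j<k$ with $n_{ij},n_{jk}>0$, and apply $\partial_tr^{-2}\partial_t$ to
Eq.~(\ref{constraint}). This gives
$f_{ij}^2b_{ij}+f_{jk}^2b_{jk}=f_{ik}^2b_{ik}$, which is impossible because the right
side vanishes faster on the axis. For SU(3) we thus have, at every $\kappa$,
\be
\hat d_8>d_8=1+\tfrac12d_6=1+\tfrac12\hat d_6,\qquad\text{while}\qquad
c_8=1+\tfrac12c_6 .
\ee
Without the constraint $\kappa_8=\kappa_6$ exactly, which explains the common value
reported in Ref.~\cite{KITS}.
With it, the sextet and the octet never obey Casimir scaling at the same $\kappa$.

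Finally we locate the Casimir points of large representations at fixed $N$.
We measure the size of $D$ by $n_D$, where
\be
\ln n_D=\frac{\sum n_{ij}^2\ln n_{ij}}{\sum n_{ij}^2},
\ee
and the sums run over the nonzero winding numbers.
For $(p,0)$ one has $n_D=p$. In general $n_D$, $\bar n$ and $\max n_{ij}$ agree up to
factors bounded in terms of $N$. By Eq.~(\ref{cD}),
\be
\frac{c_D}{S_2}=\frac{1+O(1/n_D)}{N+1} .
\label{clarge}
\ee
Fix any $\kappa_0>0$. Using the unit vortex with $b$ multiplied by $\bar n$ as a trial
profile, we find $T(\bar n,\bar n\kappa_0)\le\bar n^2T(1,\kappa_0)$. Hence
\be
\frac{d_D^+(\bar n\kappa_0)}{S_2}\le
\frac{T(1,\kappa_0)}{T(1,\bar n\kappa_0)}\to0\qquad(n_D\to\infty).
\ee
Since $d_D^+$ is increasing, all Casimir points of $d_D$ and $\hat d_D$ satisfy
$\kappa/n_D\to\infty$.
There we may sum the bounds (\ref{Llow}) and (\ref{Lup}) over the pairs $ij$.
The trial fields $b_{ij}=n_{ij}\beta_0$ obey the constraint, so both $d_D$ and $\hat d_D$
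have the form
\be
S_2\,\frac{\ln(\kappa/n_D)+a_\infty+o(1)}{\ln\kappa+a_1+o(1)} .
\ee
Equating this to $c_D$ shows first that $\ln\kappa=O(\ln n_D)$.
The correction in Eq.~(\ref{clarge}) is then negligible, and we obtain
\be
\kappa_D=C_N\,n_D^{1+1/N}\,[1+o(1)],\qquad
C_N=\exp\frac{a_1-(N+1)a_\infty}{N} .
\label{law}
\ee
The same formula holds for every solution of $\hat d_D=c_D$.
Consequently, with or without the constraint, {\em a given $\kappa$ can yield Casimir
scaling for at most finitely many representations.}

The numerical constant of Ref.~\cite{Hu} corresponds to
$a_1\approx0.497-\frac12\ln2$ in our convention.
For the representations $(p,0)$ of SU(3) this gives $\kappa_D\simeq1.43\,p^{4/3}$.
Although it is only the leading term at large $p$, its values $3.6$, $6.2$ and $9.1$ for
$p=2,3,4$ follow the trend $5$, $7$, $9$ found in Ref.~\cite{KITS}.

\section{Summary and discussion}

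We have proved that the ratio of a higher to a lower vortex tension increases strictly
with $\kappa$, and that the tension is convex in the winding number in a type-II vacuum
and concave in a type-I vacuum. No expansion or numerical input enters these statements.
For the ratios $d_D$ of Refs.~\cite{KITS,KK,Koma} they give the exact range, a unique
Casimir point for each higher representation of SU($N$), and the ordering at fixed $p+q$
in SU(3). The Casimir points diverge according to Eq.~(\ref{law}), so the drift noticed
in Ref.~\cite{KITS} continues without bound.

Two questions remain open. For non-rectangular diagrams we have enclosed the constrained
ratio $\hat d_D$ between two increasing functions, but have not shown that it is itself
monotone. Nor have we proved that the $\kappa_D$ of successive low representations are
strictly ordered.
As in the earlier work, all results concern classical, axially symmetric tubes.
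For $\kappa>1$ an infinitely long vortex with $n\ge2$ is unstable against
splitting~\cite{GS}, so the application to static potentials presupposes separations at
which the tube has not yet split~\cite{KK}.

\begin{table}[ht]
\caption{The SU(3) ratios $d_D$ at $\kappa\to0$, $\kappa=1$, $\kappa=\kappa_D$ and
$\kappa\to\infty$. Each ratio increases strictly through these four values.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$D$&$(p,q)$&$S_0$&$S_1$&$c_D$&$S_2$\\
\hline
{\bf 8}&(1,1)&3/2&2&9/4&3\\
{\bf 6}&(2,0)&1&2&5/2&4\\
{\bf 15a}&(2,1)&3/2&3&4&7\\
{\bf 10}&(3,0)&1&3&9/2&9\\
{\bf 27}&(2,2)&3/2&4&6&12\\
{\bf 24}&(3,1)&3/2&4&25/4&13\\
{\bf 15s}&(4,0)&1&4&7&16\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Deldar} S. Deldar, Phys. Rev. {\bf D62}, 034509 (2000).
\bibitem{Bali} G. S. Bali, Phys. Rev. {\bf D62}, 114503 (2000).
\bibitem{Suzuki} T. Suzuki, Prog. Theor. Phys. {\bf 80}, 929 (1988).
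\bibitem{KITS} Y. Koma, E.-M. Ilgenfritz, H. Toki, and T. Suzuki,
Phys. Rev. {\bf D64}, 011501 (2001), hep-ph/0103162.
\bibitem{KK} Y. Koma and M. Koma, hep-ph/0109033.
\bibitem{Koma} Y. Koma, hep-ph/0208066.
\bibitem{OS} L. E. Oxman and G. M. Sim\~oes, arXiv:1811.11803.
\bibitem{Plohr} B. Plohr, J. Math. Phys. {\bf 22}, 2184 (1981).
\bibitem{BC} M. S. Berger and Y. Y. Chen, J. Funct. Anal. {\bf 82}, 259 (1989).
\bibitem{GS} S. Gustafson and I. M. Sigal, Commun. Math. Phys. {\bf 212}, 257 (2000).
\bibitem{ABG} S. Alama, L. Bronsard, and T. Giorgi,
J. Funct. Anal. {\bf 167}, 399 (1999).
\bibitem{Murakami} K. Murakami, arXiv:2611.11360.
\bibitem{JR} L. Jacobs and C. Rebbi, Phys. Rev. {\bf B19}, 4486 (1979).
\bibitem{Bogomolny} E. B. Bogomol'nyi, Sov. J. Nucl. Phys. {\bf 24}, 449 (1976).
\bibitem{Abrikosov} A. A. Abrikosov, Sov. Phys. JETP {\bf 5}, 1174 (1957).
\bibitem{Hu} C.-R. Hu, Phys. Rev. {\bf B6}, 1756 (1972).
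\bibitem{Yung} A. Yung, Nucl. Phys. {\bf B562}, 191 (1999).
\bibitem{DG} T. T. Dumitrescu and A. P. Gaikwad, arXiv:2511.20527.
\bibitem{AS} O. Avadanei and W. Schlag, arXiv:2609.19411.
\bibitem{McCann} R. J. McCann, Adv. Math. {\bf 128}, 153 (1997).
\end{thebibliography}

\end{document}
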